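# A one-page proof of the Blekherman–Jung regularity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman and Jung proved a logarithmic bound on the regularity of a square-free quadratic monomial ideal with property $N_{2,p}$. Their proof relies on structure theorems for even-hole-free graphs and for perfect graphs. We give a short proof whose only inputs are Hochster's formula and the Mayer–Vietoris sequence. It works over any field and gives an infinite family of bounds, of which theirs are exactly the first two. The same tools show that the regularity is $O(\sqrt{\log n})$ for $p\ge2$ and $O(\log\log n)$ for $p\ge 3$, where $n$ is the number of variables.

## 1. Background and results

Let $G$ be a simple graph on $n\ge1$ vertices and let $\mathbb K$ be a field. Let $I(G)$ be the ideal generated by the monomials $x_ux_v$, where $uv$ runs over the non-edges of $G$. Write $\operatorname{reg}G$ for its Castelnuovo–Mumford regularity, with $\operatorname{reg}G=1$ when $G$ is complete.

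A *hole* is an induced cycle of length at least four. The graph $G$ has property $N_{2,p}$ if the minimal resolution of $I(G)$ is linear for $p-1$ steps. Equivalently, $G$ has no hole of length at most $p+2$ [7, Theorem 2.1].

### Previous results

Dao, Huneke and Schweig [4, Theorem 4.1] proved that a non-complete graph with property $N_{2,p}$, $p\ge2$, satisfies
$$\operatorname{reg}G\le \log_{\frac{p+3}{2}}\frac{n-1}{p}+3 .$$
The best general bound I know of is the theorem of Blekherman and Jung [1, Theorem 7.2], which contains Theorem 1.11 of their introduction:
$$
\operatorname{reg}G\le\min\left\{\log_{\frac{p+3}{2}}\frac{n(p+1)}{p(p+3)}+3,\ \ \log_{\frac{p+4}{2}}\frac{n(p+2)}{(p+1)(p+4)}+4\right\}. \tag{BJ}
$$

To reach the larger base $(p+4)/2$, they show that a graph with no 4-hole and regularity at least 4 has both an even and an odd hole. This rests on two theorems that produce a vertex with a chordal neighbourhood:

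- the theorem of da Silva and Vušković [5], for even-hole-free graphs;
- the theorem of Parfenoff, Roussel and Rusu [10], for Berge graphs with no 4-hole.

They also invoke the Strong Perfect Graph Theorem [2], although that step can be bypassed. I know of no earlier proof of (BJ) that avoids the two structure theorems.

Constantinescu, Kahle and Varbaro [3] showed that the regularity is unbounded for each fixed $p$. They also proved an $O(\log\log n)$ bound when the quotient ring is Cohen–Macaulay. The underlying vertex-counting problem for $p=2$ also appears in recent work of Fløystad and Holmsen [8].

### What is new

The main contribution is a short, elementary proof of the following theorem.

**Theorem A.** *Let $G$ have $n$ vertices and property $N_{2,p}$, with $p\ge2$. Then, over any field and for every integer $k\ge p+3$,*
$$\operatorname{reg}G\le \log_{k/2}\frac{n(k-2)}{k(k-3)}+k-p .$$

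The cases $k=p+3$ and $k=p+4$ are exactly the two terms of (BJ).

Like [1], we use the strategy of [4]: descend through neighbourhoods of minimum-degree vertices, and average degrees over a fixed set. In both papers that set is a hole, and structure theory is used in [1] to find a longer one. Our observation is that any triangle-free set with no more edges than vertices does just as well. Such a set can be enlarged directly, by adding a vertex or by exchanging one vertex for two. This removes all the structure theory. The degree computation of [1] also reduces to a single line, inequality (2) below.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for it, uses the same tools to improve the order of magnitude. Write $\alpha(G)$ for the independence number and put $\varphi=(1+\sqrt5)/2$.

**Theorem B.** *Let $G$ be a non-complete graph on $n$ vertices.*

1. *If $G$ has property $N_{2,2}$, then $\operatorname{reg}G\le 5+\sqrt{9+4\log_\varphi n}$.*
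2. *If $G$ has property $N_{2,3}$, then $\operatorname{reg}G\le 4+\log_\varphi\log_2\alpha(G)$.*

To my knowledge, Theorem B and the cases $k\ge p+5$ of Theorem A are new.

Neither proof uses the decomposition inequality that is the main tool of [1, Theorem 1.1]. Section 5 proves that inequality in a few lines, without Hochster's formula. The argument there is a standard one, and I claim no novelty for it.

## 2. Three standard facts

We identify a set of vertices with the subgraph it induces. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$. We write $\tilde H_i(F)$ for the reduced homology, over $\mathbb K$, of the clique complex of a graph $F$. A graph is a *cone* if some vertex, an *apex*, is adjacent to all the others. All reduced homology of a cone vanishes.

**(F1)** *If $G$ is not complete, then $\operatorname{reg}G-2$ is the largest $d$ such that $\tilde H_d(F)\ne0$ for some induced subgraph $F$.*

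This is Hochster's formula [9, Corollary 5.12].

**(F2)** *If $\tilde H_i(F)\neq0$ and $v\in F$, then $\tilde H_i(F-v)\ne0$ or $\tilde H_{i-1}(N_F(v))\neq0$.*

Indeed, every clique of $F$ lies in $F-v$ or in the cone $N_F[v]$. Mayer–Vietoris therefore gives an exact sequence $\tilde H_i(F-v)\to\tilde H_i(F)\to\tilde H_{i-1}(N_F(v))$.

**(F3)** *In a graph with no 4-hole, the common neighbours of two distinct non-adjacent vertices form a clique.*

Two non-adjacent common neighbours would complete a 4-hole.

Call $F$ *$d$-critical* if $\tilde H_d(F)\ne0$ but $\tilde H_d$ vanishes on every proper induced subgraph. Every graph with $\tilde H_d\neq0$ has a $d$-critical induced subgraph. By (F2),
$$\tilde H_{d-1}(N_F(v))\ne0\quad\text{for every vertex $v$ of a $d$-critical graph $F$.}\tag{1}$$

## 3. Proof of Theorem A

Call a set of vertices *sparse* if it induces a triangle-free graph with no more edges than vertices.

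**Exchange lemma.** *Let $F$ be a $d$-critical graph with no 4-hole, where $d\ge2$. Let $x\in F$, and let $C\subseteq N(x)$ be sparse. Then $F$ has a sparse set of size $|C|+1$.*

*Proof.* The set $W=F\setminus N[x]$ is nonempty, since $F$ is not a cone. If some vertex of $W$ has at most one neighbour in $C$, add it to $C$ and we are done. Otherwise, by (F3) and triangle-freeness, every vertex of $W$ has exactly two neighbours in $C$, and these are adjacent. Take $w\in W$, with neighbours $u,c\in C$.

We claim that some $w'\in W$ is adjacent to $u$ but not to $c$. Suppose not. Starting from the graph $N(u)$, delete the vertices of $N(u)\cap W$ one at a time. When $y$ is about to be deleted, its current neighbourhood is a cone with apex $c$. Indeed, by supposition $c$ is adjacent to $y$ and to all current neighbours of $y$ in $W$. The other current neighbours of $y$ lie, with $c$, in the clique $N(y)\cap N(x)$.

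So by (1) and (F2), $\tilde H_{d-1}$ stays nonzero throughout the deletions. But the final graph $N(u)\cap N[x]$ is a cone with apex $x$. This contradiction proves the claim.

The neighbours of $w'$ in $C$ are $u$ and some $c'\ne c$. Replace $u$ by $w$ and $w'$. We lose at least the two edges $uc,uc'$, and gain at most the three edges $wc,w'c',ww'$. No triangle appears, since $c\neq c'$. Hence the new set is sparse. ∎

*Proof of Theorem A.* Put $e=\operatorname{reg}G-k+p$. We must show that
$$n\ge\frac{k(k-3)}{k-2}\Big(\frac k2\Big)^{e}.$$
If $e\le-2$, the right side is less than 1. If $e=-1$, it is less than 2, while $\operatorname{reg}G=k-p-1\ge2$ forces $n\ge2$. So assume $e\ge0$. Put $d=\operatorname{reg}G-2$ and $j=k-p-2$. Then $1\le j\le d$ and $d-j=e$.

*Descend.* By (F1), $G$ has a $d$-critical induced subgraph $G_d$. For $i=d,\dots,2$, let $x_i$ be a vertex of minimum degree in $G_i$. Use (1) to choose an $(i-1)$-critical induced subgraph $G_{i-1}$ of $N_{G_i}(x_i)$.

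*Find a sparse set.* The graph $G_1$ has a hole, for otherwise every cycle would split along chords into triangles, giving $\tilde H_1(G_1)=0$. This hole has length at least $p+3$, and any $p+3$ of its vertices form a sparse set. Applying the exchange lemma in $G_2,\dots,G_j$ in turn gives a sparse set $C\subseteq G_j$ of size $p+j+2=k$.

*Count.* For $j\le i\le d$ put
$$s_i=\sum_{u\in C}|G_i\setminus N[u]|.$$
Since $C$ spans at most $k$ edges, $s_j\ge k(k-1)-2k=k(k-3)$.

For $i>j$ let $W_i=G_i\setminus N[x_i]$, which is disjoint from $G_{i-1}$. Then
$$s_{i-1}+(k-2)|W_i|\ \le\ s_i\ \le\ k|W_i|.\tag{2}$$
The left inequality holds because, by (F3), each vertex of $W_i$ has at most two neighbours in the triangle-free set $C\subseteq N(x_i)$. The right one holds because $x_i$ has minimum degree in $G_i$.

From (2) we get $|W_i|\ge s_{i-1}/2$, and hence $s_i\ge \frac k2 s_{i-1}$. Therefore $|W_i|\ge(k-3)(k/2)^{i-j}$. The sets $C,W_{j+1},\dots,W_d$ are disjoint, so
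$$n\ \ge\ k+(k-3)\sum_{t=1}^{e}\Big(\frac k2\Big)^t\ =\ \frac{k}{k-2}+\frac{k(k-3)}{k-2}\Big(\frac k2\Big)^{e}.\qquad ∎$$

## 4. Proof of Theorem B

As in [3], we use a multiplicative recursion over links. Here it needs no Cohen–Macaulay or top-homology hypothesis.

Fix $p\in\{2,3\}$. For $d\ge0$, let $\mathcal G_d$ be the class of graphs with property $N_{2,p}$ that have an induced subgraph with $\tilde H_d\ne0$. Define
$$a_d=\min_{F\in\mathcal G_d}\alpha(F),\qquad h_d=\min\{|F\setminus Q| : F\in\mathcal G_d,\ Q\text{ a possibly empty clique of }F\}.$$
We only need $d\le\operatorname{reg}G-2$, where $\mathcal G_d$ is nonempty by (F1) and (1). Both minima are attained on $d$-critical graphs. Let $f_0=0,\ f_1=1,\dots$ be the Fibonacci numbers, so that $f_d\ge\varphi^{d-2}$ for $d\ge1$.

Let $F\in\mathcal G_d$ be $d$-critical with $d\ge2$, and let $x$ be any vertex of $F$. By (1), $N(x)$ contains an independent set $U$ of size $a_{d-1}$. For $u\in U$ put $W_u=N(u)\setminus N[x]$. By (F3), a vertex of $W_u$ has no neighbour in $U$ other than $u$. In particular, the sets $W_u$ are disjoint.

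**Claim.** *Each $W_u$ has at least $h_{d-2}$ vertices and contains an independent set $J_u$ of size $a_{d-2}-1$.*

Delete the vertices of $W_u$ from $N(u)$ one at a time. We start with $\tilde H_{d-1}\neq0$ and end with a cone. By (F2), the current neighbourhood $L$ of some deleted vertex $y$ has $\tilde H_{d-2}(L)\ne0$. Also $L\setminus W_u\subseteq N(y)\cap N(x)$ is a clique. So $W_u$ contains a member of $\mathcal G_{d-2}$ with one clique removed, which proves the claim.

**Part 2 ($p=3$).** An edge $ww'$ with $w\in W_u$, $w'\in W_{u'}$ and $u\ne u'$ would give the 5-hole $x,u,w,w',u'$. Hence $\{x\}\cup\bigcup_{u\in U}J_u$ is independent, and
$$a_d-1\ \ge\ a_{d-1}(a_{d-2}-1)\ \ge\ (a_{d-1}-1)(a_{d-2}-1).$$
We have $a_0\ge2$. We also have $a_1\ge3$, since members of $\mathcal G_1$ contain a hole of length at least 6. By induction, $a_d-1\ge2^{f_d}$.

Take $d=\operatorname{reg}G-2$. If $d\ge1$, then $\log_2\alpha(G)\ge f_d\ge\varphi^{d-2}$, as required. If $d=0$, the bound follows from $\alpha(G)\ge2$.

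**Part 1 ($p=2$).** For any $u\in U$, the set $(U\setminus\{u\})\cup J_u$ is independent. Hence
$$a_d-2\ \ge\ (a_{d-1}-2)+(a_{d-2}-2).$$
Clearly $a_1\ge2$. In a 2-critical graph, each neighbourhood contains a hole, and so a sparse set of size 5. The exchange lemma then gives a triangle-free set of size 6. Since the Ramsey number $R(3,3)$ is 6, we get $a_2\ge3$. By induction,
$$a_d\ge f_{d-1}+2\ge\varphi^{d-3}\qquad(d\ge1).$$

Now let $Q$ be a clique of $F$, and choose $x\in Q$ (or any $x$ if $Q$ is empty). Then $Q\subseteq N[x]$, so the disjoint sets $W_u$ all avoid $Q$. Thus
$$h_d\ \ge\ a_{d-1}h_{d-2}\ \ge\ \varphi^{d-4}h_{d-2}\qquad(d\ge2).$$
Since $h_0,h_1\ge1$, induction gives $h_d\ge\varphi^{d(d-6)/4}$. For $d=\operatorname{reg}G-2$ we have $n\ge h_d$, so $(d-3)^2\le9+4\log_\varphi n$. ∎

I do not know whether the doubly logarithmic bound holds for $p=2$.

## 5. The decomposition inequality

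**Proposition** ([1, Theorem 1.1]). *Let $G_1,G_2$ be subgraphs of a graph $G$ such that every clique of $G$ is a clique of $G_1$ or of $G_2$. Then, over any field,*
$$\operatorname{reg}G\le\max\{\operatorname{reg}G_1,\ \operatorname{reg}G_2,\ \operatorname{reg}(G_1\cap G_2)+1\}.$$

*Proof.* For a subgraph $H$ of $G$, let $\mathbb K[H]$ be the Stanley–Reisner ring of its clique complex. It has a basis consisting of the monomials supported on cliques of $H$. View it as a module over the polynomial ring of $G$, with the variables outside $H$ acting as zero. This does not change its regularity, which is $\operatorname{reg}H-1$. (The graph with no vertices counts as complete.) The sequence
$$0\to\mathbb K[G]\to\mathbb K[G_1]\oplus\mathbb K[G_2]\to\mathbb K[G_1\cap G_2]\to0,$$
with maps $f\mapsto(f,f)$ and $(f,g)\mapsto f-g$, is exact monomial by monomial. Every exact sequence $0\to A\to B\to C\to0$ of finitely generated graded modules satisfies $\operatorname{reg}A\le\max\{\operatorname{reg}B,\operatorname{reg}C+1\}$ [6, Corollary 20.19]. ∎
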